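\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1.}\ }%
  {\nobreak\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Linf}{\mathbf{L}^\infty(\R;\R)}
\newcommand{\Lip}{\mathbf{Lip}(\R;\R)}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\SBV}{\mathbf{SBV}}
\newcommand{\SBVloc}{\mathbf{SBV}_{\mathbf{loc}}(\R;\R)}
\newcommand{\SCL}{S^{\scriptscriptstyle CL}}
\newcommand{\SHJ}{S^{\scriptscriptstyle HJ}}
\newcommand{\ICL}{I^{\scriptscriptstyle CL}}
\newcommand{\IHJ}{I^{\scriptscriptstyle HJ}}
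\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{A Short Proof of the Initial Data Identification Theorem\\
  for Conservation Laws and Hamilton--Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent Colombo and Perrollaz described, through two local
  conditions, all the initial data that a scalar conservation law with
  uniformly convex flux drives to a given profile at a given time. We
  derive their theorem directly from the Hopf--Lax formula, using no
  generalized characteristics, no backward solution, and no chain rule
  or area formula in $\SBV$. The Hamilton--Jacobi version follows at
  once. We also show that the $\SBV$ assumption in the theorem is
  necessary, and how to modify one of the two conditions so as to
  cover every attainable profile.

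  \medskip

  \noindent\textit{Mathematics Subject Classification:} 35L65, 35F21,
  35R30.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a uniformly convex $f \colon \R \to \R$, the conservation law
\begin{equation}
  \label{eq:CL}
  \partial_t u + \partial_x f(u) = 0
\end{equation}
and the Hamilton--Jacobi equation
\begin{equation}
  \label{eq:HJ}
  \partial_t U + f(\partial_x U) = 0
\end{equation}
describe the same evolution, with $u = \partial_x U$. This evolution
cannot be reversed, since the values that enter a shock are lost. Call
$\SCL$ the semigroup of entropy solutions to~\eqref{eq:CL} and $\SHJ$
that of viscosity solutions to~\eqref{eq:HJ}. The data compatible with
a profile observed at a time $T>0$ form the sets
\begin{equation}
  \label{eq:I}
  \begin{array}{rcl}
    \ICL_T(w) & := & \left\{u_o \in \Linf \colon \SCL_T u_o = w\right\},
    \\[3pt]
    \IHJ_T(W) & := & \left\{U_o \in \Lip \colon \SHJ_T U_o = W\right\}.
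  \end{array}
\end{equation}

For $w$ locally in $\SBV$, Colombo and
Perrollaz~\cite[Theorem~4.1]{CP} characterized $\ICL_T(w)$ by two
local conditions, one at points where $w$ is differentiable and one at
its shocks. Below, we give a shorter and more elementary proof of this
result, under the same assumptions.

In~\cite{CP}, necessity rests on generalized characteristics and on
balances across Lipschitz curves. Sufficiency rests on the Hopf--Lax
formula, a rearrangement inequality, a chain rule in $\SBV$ and a case
analysis repeated for every final point. For Burgers' equation, Liard
and Zuazua~\cite{LZ} gave another proof, entirely based on generalized
characteristics; see~\cite{AT} for related integral conditions when
the flux is discontinuous in space. The shortest earlier approach we
know of is that of Esteve and Zuazua~\cite{EZ}, see
also~\cite[Theorem~3.3]{CPS} and~\cite[\S~2.1]{CP25}. It leads to a
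different criterion: $U_o$ must lie above the backward viscosity
solution and touch it on a prescribed set. To deduce the theorem
of~\cite{CP} from it, one still has to compute the backward solution
behind each shock and, above all, to show that the local conditions
force contact on the whole set. That is where the $\SBV$ assumption
enters. We use none of these results, and we recover the criterion
of~\cite{EZ}, in one space dimension, as a by-product in
Remark~\ref{rem:EZ}.

A key role is played by a single function of one variable, namely the
defect $\phi(x)$ in the Hopf--Lax formula at $x$ when the minimizer
predicted by $w$ is inserted. The first condition in~\cite{CP} says
that $\phi'=0$, the second one prevents $\phi$ from jumping, and the
$\SBV$ assumption prevents it from having a Cantor part. So, $\phi$ is
constant. We then vary the \emph{final} point in the Hopf--Lax
functional rather than the initial one. The unknown datum drops out,
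and global minimality reduces to the sign of one integral.

Some ingredients are well known. Lemma~\ref{lem:Lax} goes back to
Lax~\cite{Lax}, and we prove it for completeness. The plan of checking
that the predicted point is a minimizer is that of~\cite{CP}. The sign
computation~\eqref{eq:sign} is familiar from optimal transport on the
line, where monotone maps are optimal for convex costs,
see~\cite[Chapter~2]{San}. What we add is the reduction of the local
conditions to the one function $\phi$. It settles both implications,
and it also determines what happens outside $\SBV$.

\smallskip

The statements are in Sections~\ref{sec:not} to~\ref{sec:SBV}, their
proofs in Sections~\ref{sec:pnot} to~\ref{sec:pSBV}.
Sections~\ref{sec:SBV} and~\ref{sec:pSBV} are not needed for the main
theorem. Results in~\cite{CP} are numbered as in its arXiv version of
March~2019.

\section{Notation and Preliminary Results}
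\label{sec:not}

We fix $T>0$ and write $\mathcal{L}$ for the Lebesgue measure. Maps in
$\Lip$ are globally Lipschitz continuous, possibly unbounded. The
standing assumption on the flux is
\begin{displaymath}
  \textbf{(F):} \qquad
  f \in \mathbf{C}^2(\R;\R) \mbox{ and } f'' \geq c
  \mbox{ for a constant } c>0 \,.
\end{displaymath}
Let $f^*$ be the Legendre transform of $f$ and set
$L(\xi) := T f^*(\xi/T)$. Then, $L$ is of class $\mathbf{C}^1$, its
derivative is strictly increasing and, for all $v \in \R$,
\begin{equation}
  \label{eq:L}
  L\left(T f'(v)\right) = T \left(v f'(v) - f(v)\right),
  \qquad
  L'\left(T f'(v)\right) = v \,.
\end{equation}

The classical Hopf--Lax formula is the only fact about~\eqref{eq:CL}
and~\eqref{eq:HJ} that we use, see~\cite{Lax}, \cite[\S~3.3, \S~3.4
and \S~10.3]{Evans} and~\cite[Theorem~1.1]{KR}.

\begin{proposition}
  \label{prop:HL}
  Let~\textbf{(F)} hold and $U_o \in \Lip$. Then, for all $x \in \R$,
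  \begin{displaymath}
    \SHJ_T U_o(x) = \min_{y \in \R} \left(U_o(y) + L(x-y)\right).
  \end{displaymath}
  This function is Lipschitz continuous and its derivative equals
  $\SCL_T (U_o')$ almost everywhere.
\end{proposition}

\begin{notation}
  \label{not:main}
  Given $u_o, w \in \Linf$, with primitives $U_o$ and $W$, set
  \begin{equation}
    \label{eq:def}
    \begin{array}{rcl}
      p(x) & := & x - T f'\left(w(x)\right),
      \\[2pt]
      \Delta(x,y) & := & U_o(y) + L(x-y) - W(x)\,,
      \\[2pt]
      \phi(x) & := & \Delta\left(x, p(x)\right).
    \end{array}
  \end{equation}
\end{notation}

\noindent By~\eqref{eq:L}, the definition of $p$ is equivalent to
\begin{equation}
  \label{eq:w}
  w(x) = L'\left(x-p(x)\right).
\end{equation}
The map $\Delta$ is Lipschitz continuous on bounded sets. By
Proposition~\ref{prop:HL}, $u_o \in \ICL_T(w)$ if and only if there is
a constant $\kappa$ such that
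\begin{equation}
  \label{eq:min}
  \min_{y \in \R} \Delta(x,y) = \kappa
  \qquad \mbox{for all } x \in \R \,,
\end{equation}
while $U_o \in \IHJ_T(W)$ if and only if~\eqref{eq:min} holds with
$\kappa=0$.

\begin{lemma}
  \label{lem:Lax}
  Let~\textbf{(F)} and~\eqref{eq:min} hold. Then, $w$ has a unique
  left continuous representative. For this representative, $p$ is non
  decreasing and $\phi \equiv \kappa$.
\end{lemma}

As in~\cite{CP}, we choose this representative whenever
$\ICL_T(w) \neq \emptyset$. Then, $p$ and $w$ have the same points of
continuity, and elsewhere $w(x-) > w(x+)$. For every $u_o \in \Linf$,
whether or not in $\ICL_T(w)$, the map $\phi$ is left continuous and
$\phi(x\pm) = \Delta\left(x,p(x\pm)\right)$.

The derivative $Dp$ is the positive measure such that
$Dp\left(\left[a,b\right[\right) = p(b)-p(a)$. The condition
$p \in \SBVloc$ means that $Dp$ has no Cantor part~\cite[\S~3.2]{AFP},
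that is,
\begin{equation}
  \label{eq:SBV}
  Dp(N) = 0
  \quad \mbox{for every Borel set $N$ with $\mathcal{L}(N)=0$ that
    contains no jump of } p \,.
\end{equation}
It is equivalent to $w \in \SBVloc$, since~\eqref{eq:def}
and~\eqref{eq:w} locally give $Dp \leq C (\mathcal{L} + |Dw|)$ and
$|Dw| \leq C(\mathcal{L} + Dp)$ for a suitable $C$.

\section{Characterizations of $\ICL_T(w)$ and $\IHJ_T(W)$}
\label{sec:char}

We begin with the conservation law.

\begin{theorem}[{\cite[Theorem~4.1]{CP}}]
  \label{thm:main}
  Assume~\textbf{(F)}. Let $w \in \Linf$ satisfy
  $\ICL_T(w) \neq \emptyset$ and $p \in \SBVloc$. For
  $u_o \in \Linf$, the inclusion $u_o \in \ICL_T(w)$ is equivalent to
  the following pair of conditions:
  \begin{enumerate}
  \item[(i)] at every $x$ where $p$ is differentiable and
    $p'(x) \neq 0$,
    \begin{displaymath}
      \lim_{z \to x} \frac{1}{p(z)-p(x)} \int_{p(x)}^{p(z)} u_o(\xi) \dd\xi
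      = w(x) \,;
    \end{displaymath}
  \item[(ii)] at every $x$ where $w(x-) \neq w(x+)$ and for every
    $v \in [w(x+), w(x-)]$,
    \begin{align*}
      \frac1T \int_{x-Tf'(v)}^{x-Tf'(w(x+))} u_o(\xi) \dd\xi
      & \leq \bigl(v f'(v) - f(v)\bigr)
        - \bigl(w(x+) f'(w(x+)) - f(w(x+))\bigr),
      \\
      \frac1T \int_{x-Tf'(w(x-))}^{x-Tf'(v)} u_o(\xi) \dd\xi
      & \geq \bigl(w(x-) f'(w(x-)) - f(w(x-))\bigr)
        - \bigl(v f'(v) - f(v)\bigr).
    \end{align*}
  \end{enumerate}
\end{theorem}

Both conditions take a simple form in terms of $\phi$.

\begin{lemma}
  \label{lem:dict}
  Assume~\textbf{(F)}, $\ICL_T(w) \neq \emptyset$ and $u_o \in \Linf$.
  Then, (i) is equivalent to
  \begin{enumerate}
  \item[(a)] $\phi'(x)$ exists and vanishes at every $x$ where $p$ is
    differentiable,
  \end{enumerate}
  and (ii) is equivalent to
  \begin{enumerate}
  \item[(b)] $\Delta(x,y) \geq \max\left\{\phi(x-), \phi(x+)\right\}$
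    for all $x \in \R$ and $y \in [p(x-), p(x+)]$.
  \end{enumerate}
\end{lemma}

\noindent The proof of Theorem~\ref{thm:main} is then summarized by
the following diagram, in which only Step~1 uses~\eqref{eq:SBV}:
\begin{displaymath}
  \begin{array}{ccccc}
    \mbox{(i), (ii)}
    & \overset{\text{Lemma~\ref{lem:dict}}}{\Longleftrightarrow}
    & \mbox{(a), (b)}
    & \overset{\text{Step~1}}{\Longrightarrow}
    & \phi \equiv \kappa \mbox{ and (b)}
    \\[4pt]
    &
    & \big\Uparrow \mbox{\scriptsize\ Lemma~\ref{lem:Lax}}
    &
    & \big\Downarrow \mbox{\scriptsize\ Step~2}
    \\[4pt]
    &
    & u_o \in \ICL_T(w)
    & \Longleftrightarrow
    & \min_y \Delta(\cdot,y) \equiv \kappa
  \end{array}
\end{displaymath}
The version for primitives in~\cite[Theorem~4.2]{CP} is obtained at
the same time: its two conditions are~(i) and~\eqref{eq:II} below. We
now pass to the Hamilton--Jacobi equation.

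\begin{corollary}
  \label{cor:HJ}
  Assume~\textbf{(F)}. Let $W \in \Lip$ satisfy
  $\IHJ_T(W) \neq \emptyset$ and $w := W' \in \SBVloc$. A map
  $U_o \in \Lip$ belongs to $\IHJ_T(W)$ if and only if
  \begin{enumerate}
  \item[(I)] $U_o'$ satisfies~(i);
  \item[(II)] at every jump $x$ of $w$, we have
    $U_o(y) + L(x-y) \geq W(x)$ for all $y \in [p(x-),p(x+)]$, with
    equality at both endpoints;
  \item[(III)] $U_o\left(p(x)\right) + L\left(x-p(x)\right) = W(x)$
    for at least one $x \in \R$.
  \end{enumerate}
\end{corollary}

\noindent If $w$ has a jump, then (III) follows from~(II) and we
obtain~\cite[Theorem~4.4]{CP}. If $w$ is continuous, then (III), which
is absent from that statement, is needed to fix the additive
constant. For instance, with $f(u)=u^2/2$ and $W \equiv 0$, the datum
$U_o \equiv 1$ satisfies~(I) and~(II), but $\SHJ_T U_o \equiv 1$.

\section{The Role of the $\SBV$ Assumption}
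\label{sec:SBV}

A slightly stronger form of~(i) yields a local characterization valid
for all attainable profiles.

\begin{theorem}
  \label{thm:general}
  Assume~\textbf{(F)} and let $w \in \Linf$ satisfy
  $\ICL_T(w) \neq \emptyset$. A map $u_o \in \Linf$ belongs to
  $\ICL_T(w)$ if and only if it satisfies~(ii) and
  \begin{enumerate}
  \item[(i$^\sharp$)] at every $x$ where $w$ is continuous,
    \begin{displaymath}
      \lim_{z \to x} \frac{1}{|z-x| + |p(z)-p(x)|}
      \int_{p(x)}^{p(z)} \left(u_o(\xi) - w(x)\right) \dd\xi = 0 \,.
    \end{displaymath}
  \end{enumerate}
\end{theorem}

\noindent Conditions~(i) and~(i$^\sharp$) differ only at the points
where $p$ is continuous but not differentiable. These points can be
disregarded exactly when $p \in \SBVloc$.

\begin{proposition}
  \label{prop:sharp}
  Assume~\textbf{(F)}. If $\ICL_T(w) \neq \emptyset$ and
  $p \notin \SBVloc$, then some $u_o \in \Linf \setminus \ICL_T(w)$
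  satisfies~(i) and~(ii).
\end{proposition}

\noindent Such profiles exist: take as $p$ the sum of the identity and
the Cantor function, define $w$ by~\eqref{eq:w} and use
Remark~\ref{rem:EZ}.

\section{Proofs Related to \S~\ref{sec:not}}
\label{sec:pnot}

\begin{proofof}{Lemma~\ref{lem:Lax}}
  Let $E$ be the set, of full measure, where $W$ is
  differentiable. For $x \in E$, choose $y_x$ with
  $\Delta(x,y_x) = \kappa$. Since $\Delta \geq \kappa$, the map
  $\Delta(\cdot,y_x)$ has a minimum at $x$, so that
  $W'(x) = L'(x-y_x)$. For $a<b$ in $E$,
  \begin{displaymath}
    0 \leq
    \Delta(b,y_a) - \Delta(a,y_a) + \Delta(a,y_b) - \Delta(b,y_b)
    = \int_a^b \left(L'(\xi-y_a) - L'(\xi-y_b)\right) \dd\xi \,,
  \end{displaymath}
  whence $y_a \leq y_b$, because $L'$ is strictly increasing. For
  $x \in \R$, let $p(x)$ be the limit of $y_z$ as $z \to x-$ in
  $E$. Then, $p$ is non decreasing, left continuous, and $p(x) = y_x$
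  for all but countably many $x \in E$. Thus, \eqref{eq:w} defines a
  left continuous representative of $w$, and there can be only
  one. Letting $z \to x-$ in $\Delta(z,y_z) = \kappa$ gives
  $\phi(x) = \kappa$.
\end{proofof}

\section{Proofs Related to \S~\ref{sec:char}}
\label{sec:pchar}

\begin{proofof}{Lemma~\ref{lem:dict}}
  Let $p$, hence $w$, be continuous at $x$. By~\eqref{eq:w},
  $W'(x) = L'\left(x-p(x)\right) = w(x)$. Expanding $W$ and $L$ to
  first order we get, as $z \to x$,
  \begin{equation}
    \label{eq:exp}
    \phi(z) - \phi(x)
    = \int_{p(x)}^{p(z)} \left(u_o(\xi) - w(x)\right) \dd\xi
    + o\bigl(|z-x| + |p(z)-p(x)|\bigr) .
  \end{equation}
  If $p$ is differentiable at $x$, the remainder is $o(z-x)$. Hence,
  $\phi'(x)=0$ if and only if the integral is $o(z-x)$. When
  $p'(x)=0$ this is automatic, since $u_o$ is bounded. When
  $p'(x) \neq 0$ it means that the integral is
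  $o\left(p(z)-p(x)\right)$, which is~(i) at $x$.

  Condition~(b) is trivial where $p$ is continuous. At a jump $x$, the
  point $y = x - Tf'(v)$ spans $[p(x-),p(x+)]$ as $v$ spans
  $[w(x+),w(x-)]$. By~\eqref{eq:L}, the inequalities in~(ii),
  multiplied by $T$, read
  \begin{equation}
    \label{eq:II}
    \begin{array}{rcl}
      U_o\left(p(x+)\right) - U_o(y)
      & \leq & L(x-y) - L\left(x-p(x+)\right),
      \\[3pt]
      U_o(y) - U_o\left(p(x-)\right)
      & \geq & L\left(x-p(x-)\right) - L(x-y) \,,
    \end{array}
  \end{equation}
  that is, $\Delta(x,y) \geq \phi(x+)$ and
  $\Delta(x,y) \geq \phi(x-)$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
  By Lemma~\ref{lem:dict}, we may replace (i) and (ii) with (a)
  and~(b). If $u_o \in \ICL_T(w)$, then $\Delta \geq \kappa$
  by~\eqref{eq:min} and $\phi \equiv \kappa$ by Lemma~\ref{lem:Lax},
  so that (a) and~(b) hold. Conversely, assume (a) and~(b).

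  \paragraph{Step~1: $\phi$ is constant.}
  The choices $y = p(x\pm)$ in~(b) give $\phi(x-) = \phi(x+)$, so
  $\phi$ is continuous. Fix a bounded open interval $J$. Since
  $\Delta$ is Lipschitz continuous on bounded sets, there is a $C$
  such that
  \begin{displaymath}
    |\phi(z) - \phi(x)| \leq C \bigl(z - x + p(z) - p(x)\bigr)
    \qquad \mbox{for all } x<z \mbox{ in } J \,.
  \end{displaymath}
  Hence, $\phi \in \BV(J;\R)$ and $|D\phi| \leq C (\mathcal{L} + Dp)$
  on $J$. By~\eqref{eq:SBV}, $|D\phi|$ vanishes on all Lebesgue null
  Borel subsets of $J$ that avoid the jumps of $p$. It also vanishes
  on the countable set of these jumps, since $\phi$ is
  continuous. Thus, $\phi$ is absolutely continuous on $J$. The
  monotone map $p$ is differentiable a.e., so (a) gives $\phi'=0$
  a.e. Therefore, $\phi$ is a constant $\kappa$.

  \paragraph{Step~2: If $\phi \equiv \kappa$ and (b) holds, then
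    \eqref{eq:min} holds.}
  Fix $x,y \in \R$. Since $p$ is non decreasing and $p(\xi)-\xi$ is
  bounded, there is a $z$ with $p(z-) \leq y \leq p(z+)$.
  By~\eqref{eq:def} and~\eqref{eq:w},
  \begin{equation}
    \label{eq:sign}
    \Delta(x,y) - \Delta(z,y)
    = \int_z^x \left(L'(\xi-y) - L'\left(\xi-p(\xi)\right)\right) \dd\xi
    \geq 0 \,.
  \end{equation}
  Indeed, the integrand is non negative for $\xi>z$, where
  $p(\xi) \geq y$, and non positive for $\xi<z$, where
  $p(\xi) \leq y$. By~(b), $\Delta(z,y) \geq \kappa$. We conclude that
  $\Delta(x,y) \geq \kappa = \Delta\left(x,p(x)\right)$, which
  is~\eqref{eq:min}. Hence, $u_o \in \ICL_T(w)$.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:HJ}}
  If $U_o \in \IHJ_T(W)$, then $\Delta \geq 0$ and $\phi \equiv 0$ by
  Lemma~\ref{lem:Lax}. This gives (II), (III) and, through
  Lemma~\ref{lem:dict}, also~(I). Conversely, (I) implies~(a) and (II)
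  implies~(b). The two steps above give $\phi \equiv \kappa$
  and~\eqref{eq:min}, and (III) says that $\kappa=0$.
\end{proofof}

\begin{remark}
  \label{rem:EZ}
  \rm Inequality~\eqref{eq:sign} and Step~2 hold for any bounded left
  continuous $w$ such that $p$ is non decreasing. Consider the
  Lipschitz continuous map
  $U_o^*(y) := \max_{\xi} \left(W(y+\xi) - L(\xi)\right)$.
  By~\eqref{eq:sign}, $U_o(y) - U_o^*(y) = \Delta(z,y)$ whenever
  $y \in [p(z-),p(z+)]$. Lemma~\ref{lem:Lax} and Step~2 thus show that
  $U_o \in \IHJ_T(W)$ if and only if $U_o \geq U_o^*$ on $\R$, with
  equality on $p(\R)$. This is the criterion of~\cite{EZ}, in the form
  given in~\cite{CPS,CP25}. In particular, $U_o^* \in \IHJ_T(W)$, so
  that every such $w$ is attainable, as is known
  from~\cite[Corollary~3.2]{CP}.
\end{remark}

\section{Proofs Related to \S~\ref{sec:SBV}}
\label{sec:pSBV}

\begin{proofof}{Theorem~\ref{thm:general}}
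  If $u_o \in \ICL_T(w)$, then $\Delta \geq \kappa$ and
  $\phi \equiv \kappa$. So, (i$^\sharp$) follows from~\eqref{eq:exp}
  and (ii) from Lemma~\ref{lem:dict}.

  Conversely, (ii) gives~(b) and the continuity of $\phi$. By Step~2,
  it suffices to prove that $\phi$ is constant. Fix $\epsilon>0$ and
  set $P(x) := x + p(x)$. For every $x$ and all $z>x$ close enough to
  $x$,
  \begin{equation}
    \label{eq:loc}
    |\phi(z) - \phi(x)| \leq \epsilon \left(P(z) - P(x)\right).
  \end{equation}
  Where $p$ is continuous, this follows from~(i$^\sharp$)
  and~\eqref{eq:exp}. At a jump it holds because, as $z \to x+$, the
  left hand side vanishes while the right hand side has a positive
  limit. Given $a<b$, by left continuity there is a largest
  $x \in [a,b]$ such that
  $|\phi(x)-\phi(a)| \leq \epsilon \left(P(x)-P(a)\right)$.
  By~\eqref{eq:loc}, $x=b$. Letting $\epsilon \to 0$, we get
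  $\phi(b) = \phi(a)$.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:sharp}}
  The Cantor part $\mu$ of $Dp$ is non zero, has no atoms and is
  singular with respect to $\mathcal{L}$. Being singular, it satisfies
  $\mu\left(\left]x-r,x+r\right[\right)/r \to +\infty$ as $r \to 0+$
  for $\mu$-a.e.~$x$, see~\cite[Theorem~7.15]{Rudin}. At these points,
  $p$ is not differentiable. By inner regularity, there is a compact
  set $K$ with $Dp(K)>0$ on which $p$ is continuous and nowhere
  differentiable.

  Set $q(y) := \max\{x \colon p(x) \leq y\}$. Then, $q(y) \geq a$ if
  and only if $p(a) \leq y$, so that
  $q^{-1}\left(\left[a,b\right[\right) = \left[p(a),p(b)\right[$.
  Hence, $Dp$ is the image of $\mathcal{L}$ under $q$. Choose
  $\bar u_o \in \ICL_T(w)$ and define
  $u_o := \bar u_o + \chi_K \circ q$, with $\chi_K$ the characteristic
  function of $K$. For $a<b$,
  \begin{equation}
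    \label{eq:pert}
    \int_{p(a)}^{p(b)} \left(u_o(\xi) - \bar u_o(\xi)\right) \dd\xi
    = Dp\left(K \cap \left[a,b\right[\right).
  \end{equation}
  By Theorem~\ref{thm:general}, $\bar u_o$ satisfies~(i) and~(ii). If
  $p$ is differentiable at $x$, then a neighborhood of $x$ misses $K$,
  so $u_o$ satisfies~(i) by~\eqref{eq:pert}. If $p$ jumps at $x$, then
  $q \equiv x \notin K$ on $\left]p(x-),p(x+)\right[$. So,
  $u_o = \bar u_o$ on this interval and $u_o$ satisfies~(ii).

  Finally, the map $\phi$ associated with $\bar u_o$ is
  constant. By~\eqref{eq:pert}, the one associated with $u_o$
  satisfies $\phi(b)-\phi(a) = Dp(K) > 0$ as soon as
  $K \subseteq \left[a,b\right[$. Lemma~\ref{lem:Lax} then shows that
  $u_o \notin \ICL_T(w)$.
\end{proofof}

\end{document}
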